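\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\ps}{\mathrm{ps}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Light propagation and global inversion of strong gravitational lensing
for charged black holes in Eddington-inspired Born-Infeld gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Strong lensing by the charged black hole of Eddington-inspired Born-Infeld (EiBI) gravity
has been studied numerically, using null geodesics of the spacetime metric. Waves of the
Maxwell field that carries the charge follow a different cone, which doubles the leading
effect of the coupling $\kappa$. In this paper we treat both cones analytically, for all
asymptotically flat black holes of the family and both signs of $\kappa$. We prove that
there is exactly one photon sphere, that the exact deflection angle decreases with the
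impact parameter, and that increasing $\kappa$ moves every relativistic image inward. Sharp
upper bounds on the relative magnitude of the images are obtained. We then study the inverse
problem. For light, at known mass and distance, the limiting angular position and the
relative magnitude determine the magnitude of the charge and the coupling uniquely, and an
elementary formula gives the sign of $\kappa$. For metric geodesics uniqueness holds when
$\kappa\geq0$, but fails once negative $\kappa$ is allowed: every Schwarzschild or
Reissner-Nordstr\"om black hole has a charged EiBI partner with exactly the same two
observables.
\end{abstract}

\section{Introduction}

General relativity (GR) has passed every experimental test so far, but it predicts
singularities in cosmology and inside black holes. The Eddington-inspired Born-Infeld (EiBI)
theory of Ba\~nados and Ferreira \cite{BF} modifies it at high density through a single
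coupling $\kappa$. The two theories agree in vacuum, so the charged black hole is the
simplest black hole that can distinguish them.

This solution has been examined from several sides. It was given in integral form in
Ref.~\cite{BF} and extended to a nonzero cosmological constant by Wei, Yang and Liu
\cite{WYL}. Its wormhole structure for negative coupling was described in Ref.~\cite{ORS}.
In Refs.~\cite{AOOR,DOO}, EiBI gravity with a Maxwell field was shown to be equivalent to GR
with Born-Infeld electrodynamics. A rotating solution is known for a different, nonlinear
matter sector \cite{Guerrero}. Chen, Bouhmadi-L\'opez and Chen \cite{CBC} found that the
eikonal quasinormal modes of the charged black hole do not obey the usual correspondence
with its circular null geodesics.

On the observational side, the relativistic images formed near a photon sphere \cite{VE}
are described by a few quantities \cite{Bozza}, among them the limiting angular position
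$\theta_\infty$ and the relative magnitude $r_m$. For $\kappa>0$, Ref.~\cite{WYL} found
numerically that the photon sphere, $\theta_\infty$ and $r_m$ decrease with $\kappa$ and with
the charge $Q$. It also proposed to read $(Q,\kappa)$ from the intersections of the contours
of $\theta_\infty$ and $r_m$. Sotani and Miyamoto \cite{SM} extended the computation to
$\kappa<0$ and found that $r_m$ can exceed its Schwarzschild value. Both works use null
geodesics of the spacetime metric. Lensing and shadows of Einstein-Born-Infeld black holes,
which correspond to $\kappa<0$, were computed with effective metrics in
Refs.~\cite{Eiroa,He}. In all four works the dependence on the parameters is found from
sampled values. To our knowledge, it has not been shown that the photon sphere is unique,
that the trends persist, or that the proposed inversion has only one solution.

Our aim is to settle these questions on the whole parameter space, without an expansion in
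$Q$ or $\kappa$. We treat the true light cone and the metric cone together. The main result
is that, for light, $(\theta_\infty,r_m)$ determine $(|Q|,\kappa)$ globally, for both signs
of $\kappa$. For metric geodesics we prove the inversion proposed in Ref.~\cite{WYL} within
$\kappa\geq0$, and disprove it for unrestricted $\kappa$. The black hole solution, the
equivalence with Born-Infeld electrodynamics and the Born-Infeld light cone are known
ingredients. The new statements are Results 1--5 below.

In section~\ref{sec:sol} we rewrite the solution and identify the two cones. In
section~\ref{sec:lens} we study the photon sphere, the deflection angle and the strong
deflection limit. The inverse problem is treated in section~\ref{sec:obs}, and
section~\ref{sec:con} summarizes the results and their limits.

\section{Field equations and black hole solution}
\label{sec:sol}

We set $c=G=1$ and take the cosmological constant to vanish. The field equations for the
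spacetime metric $g$ and the auxiliary metric $q$ are \cite{BF}
\begin{equation}
 q_{\mu\nu}=g_{\mu\nu}+\kappa R_{\mu\nu}(q),\qquad
 \sqrt{-q}\,q^{\mu\nu}=\sqrt{-g}\,(g^{\mu\nu}-8\pi\kappa T^{\mu\nu}),\label{field}
\end{equation}
where $T^{\mu\nu}$ is the Maxwell stress tensor. The solution of mass $M>0$ and charge $Q$
is \cite{BF,WYL}
\begin{gather}
 g=-\psi^2f\,dt^2+\frac{dr^2}{f}+r^2d\Omega^2,\qquad
 \psi^2=\frac{r^4}{r^4+\kappa Q^2},\qquad
 f=\frac{r\sqrt{r^4+\kappa Q^2}}{r^4-\kappa Q^2}\,P,\nonumber\\
 \frac{dP}{dr}=\frac{(r^2-Q^2)(r^4-\kappa Q^2)}{r^4\sqrt{r^4+\kappa Q^2}},\qquad
 P=r-2M+O(1/r).
\end{gather}
In the region $r^4>|\kappa|Q^2$ we introduce
\begin{equation}
 y=\frac{\kappa Q^2}{r^4},\quad R=r\sqrt{1+y},\quad k=4\kappa Q^2,\quad
 \sigma=\frac{1-y}{1+y}=\sqrt{1-\frac{k}{R^4}},\quad
 \eps=\frac{Q^2}{r^2}=\frac{2Q^2}{R^2(1+\sigma)}.\label{vars}
\end{equation}
The radius $R$ increases with $r$. Its range is $R>k^{1/4}$ for $k>0$ and $R>0$ otherwise.
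Since $dP/dR=1-\eps$, the two metrics become
\begin{equation}
 q=-Fdt^2+\frac{dR^2}{F}+R^2d\Omega^2,\qquad
 g=\frac1{1-y}\Big(-Fdt^2+\frac{dR^2}{F}+\sigma R^2d\Omega^2\Big),\label{metrics}
\end{equation}
with
\begin{equation}
 F=\frac PR=1-\frac{2M}{R}+\eps\,\gamma(\sigma),\qquad
 \gamma(\sigma)=\int_0^1\frac{(1+\sigma)\,dx}{1+\sqrt{1-(1-\sigma^2)x^4}}.\label{F}
\end{equation}
Equivalently, $R\eps\gamma=\int_R^\infty\eps\,dR$. With a prime for $d/dR$, we have
\begin{equation}
 R\sigma'=\frac{2(1-\sigma^2)}{\sigma},\qquad R\eps'=-\frac{2\eps}{\sigma},\qquad
 RF'=1-\eps-F,\qquad (R^2F')'=\frac{2\eps}{\sigma}.\label{odes}
\end{equation}

We call the solution a \emph{black hole} if $F$ has a zero in the above range, and denote
the largest zero by $R_h$. Extremal black holes are included. As $F'(R_h)\geq0$,
Eq.~(\ref{odes}) gives
\begin{equation}
 F>0,\qquad F'>0,\qquad 0\leq\eps<1\qquad\text{for }R>R_h.\label{ext}
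\end{equation}

Next we determine how light propagates. By Eq.~(\ref{field}), $g$ depends algebraically on
$q$ and on the Maxwell field. A wave of that field therefore perturbs $g$ at the same order
as the field itself, and Maxwell's equations cannot be linearized with $g$ held fixed. We
recall the equivalence of Refs.~\cite{AOOR,DOO} in the form needed here.

For a non-null field, choose a $g$-orthonormal frame in which the electric and magnetic
fields $E$ and $B$ lie along the first axis, and put $y=\kappa(E^2+B^2)$. The second
equation in (\ref{field}) gives $q=(1-y)g$ on the $01$ plane and $q=(1+y)g$ on the $23$
plane. In the corresponding $q$-orthonormal frame, the field and its $g$-dual have the
components
\[
 \mathbf E=\frac{E}{1-y},\qquad \mathbf B=\frac{B}{1+y},\qquad
 \mathbf D=\frac{E}{1+y},\qquad \mathbf H=\frac{B}{1-y}.
\]
Thus $\mathbf D=\zeta\mathbf E$ and $\mathbf H=\mathbf B/\zeta$, where $\zeta=(1-y)/(1+y)$
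obeys $\zeta^2=(1-4\kappa\mathbf B^2)/(1+4\kappa\mathbf E^2)$. These are the constitutive
relations $\mathbf D=\partial\mathcal L/\partial\mathbf E$,
$\mathbf H=-\partial\mathcal L/\partial\mathbf B$ of
\begin{equation}
 \mathcal L=\frac1{4\kappa}\Big[\sqrt{1+4\kappa(\mathbf E^2-\mathbf B^2)
 -16\kappa^2(\mathbf E\cdot\mathbf B)^2}-1\Big].
\end{equation}
By Lorentz covariance they hold in every $q$-orthonormal frame.

In terms of $q$ and the vector potential, second derivatives of $q$ occur only in the
gravitational equation, and those of the potential only in Maxwell's equations. The light
cone is therefore found by expanding $\mathcal L$ at fixed $q$. On the black hole background
$\zeta=\sigma$, and the quadratic part is
\begin{equation}
 \mathcal L^{(2)}=\frac\sigma2\Big(\delta\mathbf E_\perp^2+\sigma^2\delta\mathbf E_\parallel^2
 -\delta\mathbf B_\perp^2-\sigma^{-2}\delta\mathbf B_\parallel^2\Big),
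\end{equation}
where $\parallel$ denotes the radial direction. This is $\sigma$ times the Maxwell
Lagrangian density of the metric obtained from $q$ by multiplying its angular part by
$\sigma^2$. Both polarizations follow that metric in the geometric optics limit, taken at
fixed $\kappa$ and $Q$. It is the Born-Infeld cone of Boillat \cite{Boillat}. It agrees with
the effective metric of Ref.~\cite{He}, while Ref.~\cite{Eiroa} uses the reciprocal angular
factor.

A massless test field with vanishing background value perturbs $g$ only at second order, and
it does follow the null geodesics of $g$. Up to conformal factors, the two kinds of rays are
thus null geodesics of
\begin{equation}
 -Fdt^2+\frac{dR^2}{F}+Wd\Omega^2,\qquad W=\sigma^jR^2,\qquad
 j=\begin{cases}1&\text{metric geodesics},\\ 2&\text{light}.\end{cases}\label{cones}
\end{equation}
References \cite{WYL,SM} concern $j=1$. That case describes neutral massless particles, and
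also ordinary light if the charge belongs to a separate $U(1)$ field.

\section{Strong gravitational lensing}
\label{sec:lens}

In this section $j$ is either 1 or 2. We define
\begin{equation}
 z=\int_R^\infty\frac{dR}{W},\qquad w=\sqrt{\frac FW},\qquad \chi=\frac{dw}{dz}.
\end{equation}
A ray with impact parameter $u$ obeys $(dz/d\phi)^2=u^{-2}-w^2$, and the photon spheres are
the zeros of $\chi$. With
\begin{equation}
 \xi=\frac1\sigma,\qquad v=\frac{RW'}{2W}=1+j(\xi^2-1),\qquad \nu=\frac{RF'}{F}>0,\qquad
 \mu=\frac{\eps\xi}{F},
\end{equation}
we have
\begin{equation}
 \chi=\sqrt{F\sigma^j}\,\Big(v-\frac\nu2\Big).\label{chi}
\end{equation}
Equation (\ref{odes}) turns into a closed system,
\begin{equation}
 R\xi'=2\xi(1-\xi^2),\qquad R\nu'=2\mu-\nu-\nu^2,\qquad
 R\mu'=\mu(2-2\xi-2\xi^2-\nu).\label{system}
\end{equation}
Differentiating (\ref{chi}) gives
\begin{equation}
 R\chi'=\sqrt{F\sigma^j}\;\Theta,\qquad \Theta=\nu+\frac{\nu^2}{4}+U-\mu,\qquad
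 U=v(v-1)+Rv'.\label{Theta}
\end{equation}

The key step is to find the sign of $\Theta'$ at a zero of $\Theta$. We differentiate with
(\ref{system}) and then substitute $\mu=\nu+\nu^2/4+U$. The cubic terms in $\nu$ cancel, and
\begin{equation}
 R\Theta'\big|_{\Theta=0}=\Pi(\nu)\equiv\tfrac12(1+\xi+\xi^2)\nu^2+c\,\nu+L,\label{Pi}
\end{equation}
where $c=2U+2\xi+2\xi^2-1$ and $L=2\xi(1+\xi)U+RU'$. We now check that $\Pi(\nu)>0$ for
$0<\nu\leq2v$, that is, wherever $\chi\geq0$.

For $j=1$ we have $v=\xi^2$, $U=3\xi^2(1-\xi^2)$, and
\begin{align*}
 L&=6\xi^2(\xi-1)^2(\xi+1)(3\xi+2)\geq0,\\
 L+2vc&=2\xi^2\big[3(\xi^2-\xi-1)^2+(\xi-1)^2(3\xi+2)\big]>0.
\end{align*}
So the linear function $c\nu+L$ is positive on $(0,2v]$, and so is $\Pi$.

For $j=2$ we have $v=2\xi^2-1$, $U=2+2\xi^2-4\xi^4$, and
\[
 c=3+2\xi+6\xi^2-8\xi^4,\qquad L=4\xi(\xi-1)^2(\xi+1)(6\xi^2+4\xi+1)\geq0.
\]
If $\xi\leq1$, then $c>0$ and the claim follows. If $\xi=1+x>1$, we put $\nu=2v\tau$ with
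$0<\tau\leq1$ and write
\[
 \Pi(\nu)=L(1-\tau)^2+2(L+vc)\tau(1-\tau)+\Pi(2v)\tau^2.
\]
The last two coefficients are positive, because
\[
 L+vc=3(1-x-4x^2)^2+x^2(1+16x^2+40x^3+8x^4),\qquad \Pi(2v)=2(\xi+1)(2\xi^3+3\xi-2).
\]
This completes the check.

At the horizon $\nu\to+\infty$, so $\chi<0$ just outside it, while $\chi\to1$ at infinity.
Let $R_\ps$ be the innermost zero of $\chi$ in $R>R_h$. Then $\Theta(R_\ps)\geq0$. If this
value were zero, Eq.~(\ref{Pi}) would give $\Theta<0$, and hence $\chi>0$, just inside
$R_\ps$. That is impossible, so $\Theta(R_\ps)>0$. Suppose that $\Theta$ had a first zero
beyond $R_\ps$. There we would have $\chi>0$ and $\Theta'\leq0$, again contradicting
(\ref{Pi}). Therefore
\begin{equation}
 \chi'>0\qquad\text{for all }R\geq R_\ps.\label{concave}
\end{equation}

It follows that $w$ has only one critical point, a nondegenerate maximum whose value we call
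$1/u_\ps$. For $u>u_\ps$, the standard substitution $w=\sin\vartheta/u$ (see, for example,
Ref.~\cite{Jia}) gives the exact deflection angle
\begin{equation}
 \alpha(u)=2\int_0^{\pi/2}\frac{d\vartheta}{\chi\big|_{w=\sin\vartheta/u}}-\pi.\label{alpha}
\end{equation}
By (\ref{concave}), $\chi$ decreases as $w$ grows, so $\alpha$ decreases with $u$. Near the
maximum, $w^2\simeq u_\ps^{-2}-b(z-z_\ps)^2$ with $b=F\sigma^j\Theta|_{R_\ps}>0$. This gives
the strong deflection limit \cite{Bozza}
\begin{equation}
 \alpha=-a_1\ln\Big(\frac{u}{u_\ps}-1\Big)+a_2+o(1),\qquad a_1=b^{-1/2}.
\end{equation}

For a source at a small angle $\varpi$ from the optical axis, the lens equation for $n$
windings is \cite{VE,Bozza}
\begin{equation}
 \varpi=\theta-\frac{D_{\rm LS}}{D_{\rm OS}}\big[\alpha(D_{\rm OL}\theta)-2\pi n\big].
 \label{lens}
\end{equation}
Here $D_{\rm OL}$, $D_{\rm LS}$ and $D_{\rm OS}$ are the distances between observer, lens and
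source. The images on the opposite side follow from $\varpi\to-\varpi$. The right-hand side
increases strictly from $-\infty$ to $+\infty$ for $\theta>u_\ps/D_{\rm OL}$. We have obtained
the following.

\medskip\noindent\textbf{Result 1.} \emph{For $j=1,2$ and any real $\kappa$, every black
hole has exactly one photon sphere outside its horizon. It is unstable and nondegenerate.
The deflection angle decreases strictly from $\infty$ to $0$ on $u>u_\ps$, and
Eq.~(\ref{lens}) has exactly one solution for each $n$ on each side of the lens.}
\medskip

We now express the lensing data through the values of $\eps$ and $\sigma$ at the photon
sphere. Local expressions for $a_1$ in general static spherical spacetimes were given by
Igata \cite{Igata}, and here they take a simple form. The condition $\nu=2v$, together with
$RF'=1-\eps-F$, gives $F=(1-\eps)\sigma^2/\Delta$, where $\Delta=\sigma^2(1+2v)$. We define
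\begin{equation}
\begin{array}{lll}
 j=1:&\Delta=\sigma^2+2,&h=\dfrac{5\sigma^2-2}{\sigma(\sigma^2+2)},\\[3mm]
 j=2:&\Delta=4-\sigma^2,&h=\dfrac{\sigma^2(\sigma^2+2)}{4-\sigma^2},
\end{array}
\qquad\qquad \eta=\sigma^2+\Delta\gamma.\label{h}
\end{equation}
Equations (\ref{vars}), (\ref{F}) and (\ref{Theta}) then give
\begin{gather}
 b=(1-\eps)h-\eps\,\sigma^{j-1},\qquad
 u_\ps^2=\frac{R_\ps^2\,\Delta\,\sigma^{j-2}}{1-\eps},\label{b}\\
 R_\ps=\frac{2M\Delta}{\Delta-\sigma^2+\eps\eta},\qquad
 Q^2=\tfrac12\eps(1+\sigma)R_\ps^2,\qquad
 \kappa=\frac{(1-\sigma)R_\ps^2}{2\eps}.\label{back}
\end{gather}
The last formula applies when $Q\neq0$. The inequality $b>0$ requires $\sigma^2>2/5$ for
$j=1$, and $v>0$ requires $\sigma<\sqrt2$ for $j=2$. As a check, Ref.~\cite{SM} reports
$r_\ps=2.67M$ for $Q=M/2$ and $\kappa=6M^2$. Substitution in (\ref{b}) with $j=1$ returns
their value $u_\ps=4.83M$.

Next, consider two different black holes, labelled 1 and 2, with the same mass and with
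$Q_1^2\leq Q_2^2$, $k_1\leq k_2$. At fixed $R$, both $\eps$ and $\int_R^\infty\eps\,dR$ are
larger for the second one. Hence
\begin{equation}
 F_2>F_1,\qquad F_2'<F_1',\qquad \sigma_2\leq\sigma_1\label{order}
\end{equation}
on the common range of $R$. In particular, $R_{h,2}<R_{h,1}$. We write (\ref{chi}) as
\[
 \chi=\sqrt F\;\sigma^{j/2}v-\frac{RF'\sigma^{j/2}}{2\sqrt F}.
\]
The factor $\sigma^{j/2}v$ equals $\sigma^{-3/2}$ for $j=1$ and $2/\sigma-\sigma$ for $j=2$.
It decreases with $\sigma$ and is positive wherever $\chi\geq0$. So (\ref{ext}) and
(\ref{order}) give $\chi_2>\chi_1\geq0$ and $w_2>w_1$ for $R\geq R_{\ps,1}$. Consequently
$R_{\ps,2}<R_{\ps,1}$ and $u_{\ps,2}<u_{\ps,1}$. The areal radii follow the same order, since
$2r^2=R^2+\sqrt{R^4-k}$.

A given value $w<1/u_{\ps,1}$ is reached, outside the photon spheres, at radii $R_2>R_1$. By
(\ref{concave}),
\[
 \chi_2(R_2)>\chi_2(R_1)>\chi_1(R_1).
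\]
Equation (\ref{alpha}) therefore gives $\alpha_2(u)<\alpha_1(u)$, and the solution of
(\ref{lens}) moves to smaller $\theta$. If moreover $k_1\geq0$, then at the respective photon
spheres $\sigma_2\leq\sigma_1\leq1$ and $\eps_2>\eps_1$. Since $h/\sigma^{j-1}$ increases on
$(0,1]$, Eq.~(\ref{b}) gives $b_2<b_1$.

\medskip\noindent\textbf{Result 2.} \emph{Let $j=1,2$, and fix $M$ and $Q\neq0$. Throughout
the black hole range, increasing $\kappa$ strictly decreases the horizon radius, the photon
sphere radius, $u_\ps$, the deflection angle at each $u$, and the angular position of each
relativistic image. For $\kappa\geq0$ it also strictly increases $a_1$, and all these
statements hold for increasing $|Q|$ at fixed $\kappa$ as well.}
\medskip

The difference between the two cones is already visible at lowest order. At fixed $\kappa$,
the photon sphere has $\eps=Q^2/(9M^2)+O(Q^4)$ and $\sigma=1-2\kappa Q^2/(81M^4)+O(Q^4)$, so
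\begin{equation}
 \frac{u_\ps}{3\sqrt3M}=1-\frac{Q^2}{6M^2}-\frac{j\,\kappa Q^2}{81M^4}+O(Q^4),\qquad
 b=1-\frac{2Q^2}{9M^2}-\frac{10\,j\,\kappa Q^2}{243M^4}+O(Q^4).\label{small}
\end{equation}
The leading effect of $\kappa$ on light is thus twice that on metric geodesics. For $j=2$,
the $Q^2$ term of $u_\ps$ vanishes at $\kappa=-27M^2/4$. In terms of the Born-Infeld
parameter $\beta=(-4\kappa)^{-1/2}$ this is $\beta M\simeq0.192$. It is close to the value
$0.195$ at which Ref.~\cite{He} found numerically that the shadow is insensitive to the
charge.

We shall also need to construct black holes from given values $0<\eps<1$ and $\sigma>1$ (with
$\sigma<\sqrt2$ if $j=2$). Equation (\ref{back}) defines a solution with $\kappa<0$, for which
$F>0$ and $\chi=0$ at $R_\ps$. The function $P=RF$ is convex. Hence, if $P(0)<0$, the solution
is a black hole and $R_\ps$ is its photon sphere. For $k<0$ the radial profile of $\eps$ is
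proportional to $\sqrt{R^4-k}-R^2$. Integrating $P'=1-\eps$ from $0$ to $R_\ps$, we find
\begin{equation}
 \frac{P(0)}{R_\ps}=\eps(J-1)-(1-\eps)\frac{\Delta-\sigma^2}{\Delta},\qquad
 J=\int_0^1\frac{\sqrt{\sigma^2-1+x^4}-x^2}{\sigma-1}\,dx.\label{P0}
\end{equation}
In particular, every such $\sigma$ occurs for a black hole when $\eps$ is small.

By (\ref{b}), $b<h$ for $Q\neq0$, and $b\to h$ as $\eps\to0$. For $j=2$, $h$ increases to $4$
as $\sigma\to\sqrt2$. For $j=1$, $h$ has a single maximum $h_*\simeq1.5065$ at
$\sigma^2=(8+2\sqrt{21})/5$. This proves the following.

\medskip\noindent\textbf{Result 3.} \emph{Every black hole of the family has $a_1>1/2$ for
light and $a_1>h_*^{-1/2}\simeq0.815$ for metric geodesics. Neither constant can be
improved.}

\section{Observational gravitational lensing parameters}
\label{sec:obs}

We use the observables of Ref.~\cite{Bozza} in the form adopted in Refs.~\cite{WYL,SM}. They
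are the limiting position of the images and the magnitude of the first image relative to
all the others,
\begin{equation}
 \theta_\infty=\frac{u_\ps}{D_{\rm OL}},\qquad
 r_m=2.5\log_{10}e^{2\pi/a_1}=\frac{5\pi}{\ln10}\sqrt b.
\end{equation}
The Schwarzschild value is $r_m\simeq6.82$. Result 2 shows that it is never exceeded for
$\kappa\geq0$. Result 3 gives $r_m<13.65$ for light and $r_m<8.38$ for metric geodesics,
whatever the charge and coupling.

Suppose that $M$ and $D_{\rm OL}$ are known, as they are for the Galactic center. Measuring
$\theta_\infty$ and $r_m$ is then the same as measuring $b$ and
\begin{equation}
 m\equiv\frac{2M}{u_\ps}
 =\frac{(\Delta-\sigma^2+\eps\eta)\sqrt{(1-\eps)\sigma^{2-j}}}{\Delta^{3/2}}.\label{m}
\end{equation}
At fixed $b$, Eq.~(\ref{b}) gives
\begin{equation}
 \eps=\frac{h-b}{h+\sigma^{j-1}},\label{epsb}
\end{equation}
so $m$ becomes a function of $\sigma$ alone. By (\ref{back}), the inversion is unique on any
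interval where this function is strictly monotonic.

From now on a dot denotes $d/d\sigma$. With $\omega=\sqrt{1-(1-\sigma^2)x^4}$, which lies
between $1$ and $\sigma$, Eq.~(\ref{F}) gives
\[
 \dot\gamma=\int_0^1\frac{(1-x^4)(1+\sigma)}{\omega(1+\omega)(\sigma+\omega)}\,dx.
\]
For $\sigma\leq1$ the integrand is at least $(1-x^4)/2$. For $1\leq\sigma\leq\sqrt2$ it is at
least $(1-x^4)/(2\omega^3)\geq(1-x^4)(1-\frac32x^4)/2$. Together with (\ref{F}), this yields
\begin{equation}
 \frac{1+\sigma}{2}\leq\gamma\leq1,\quad\dot\gamma\geq\frac25\quad(\sigma\leq1);\qquad\quad
 \gamma\geq1,\quad\dot\gamma\geq\frac13\quad(1\leq\sigma\leq\sqrt2).\label{gam}
\end{equation}

Let us first consider light, $j=2$. Since $h$ is increasing, the values $\sigma<\sqrt2$ with
$\eps\geq0$ form an interval. We introduce
\[
 \rho=\frac{\eps}{1-\eps},\qquad K=\frac{\sigma^2+2}{\Delta},\qquad
 Z=\frac{\Delta(\dot h-\rho)}{h+\sigma},\qquad p=\sigma^3-\sigma^2+2\sigma+4.
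\]
Here $\frac12<K<2$ and $0<p<8$. Because $h=\sigma^2K$, the condition $b>0$ reads
$0\leq\rho<\sigma K$. Along the curve (\ref{epsb}) we have $\dot\eps=(1-\eps)Z/\Delta$.
Differentiating (\ref{m}), with $\eta=4+\Delta(\gamma-1)$, gives
\begin{equation}
 \mathcal T\equiv\frac{4-2\sigma^2+\eps\eta}{1-\eps}\,\frac{\dot m}{m}
 =\rho\Delta\dot\gamma+(\gamma-1)\Big[\sigma\rho+Z\Big(1-\frac\rho2\Big)\Big]
 +(K-\rho)(Z-2\sigma).\label{T}
\end{equation}
Explicitly,
\begin{equation}
 pZ=2(8+8\sigma^2-\sigma^4)-\rho\Delta^2/\sigma.\label{Z}
\end{equation}
Using $\rho<\sigma K$, we obtain
\begin{equation}
 Z>2-\sigma+\frac{3\sigma^2(6-\sigma)}{p}>Z_*\equiv2-\sigma+\frac32\sigma^2,\qquad
 Z_*>2\sigma,\qquad Z_*\geq\frac{11}{6}.\label{Zstar}
\end{equation}
We show that $\mathcal T>0$ in three cases.

(a) Let $\sigma\leq1$. Then $\rho<1$ and the square bracket in (\ref{T}) is positive. By
(\ref{gam}),
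\begin{equation}
 \mathcal T\geq\rho\Big[\frac{2\Delta}{5}-\frac{\sigma(1-\sigma)}{2}\Big]-2\sigma(K-\rho)
 +Z\Big[K-\rho-\frac{(1-\sigma)(2-\rho)}{4}\Big].\label{Ta}
\end{equation}
The coefficient of $Z$ decreases with $\rho$. At $\rho=\sigma K$ it equals
$(1-\sigma)(K-\frac12+\frac14\sigma K)$, which is at least $\frac14(1-\sigma)\sigma K\geq0$.
We may therefore replace $Z$ by $Z_*$. The resulting bound is linear in $\rho$, and it is
enough to check its endpoints. At $\rho=0$ it equals
\[
 \frac{\sigma^2(4-6\sigma+11\sigma^2-3\sigma^3)}{4\Delta}
 \geq\frac{\sigma^2(4-6\sigma+8\sigma^2)}{4\Delta}>0.
\]
At $\rho=\sigma K$, using $Z_*\geq11/6$, it is at least
\[
 \sigma K\Big[\frac{2\Delta}5-(1-\sigma)\Big(\frac{37}{24}+\frac\sigma2\Big)\Big]
 =\sigma K\Big(\frac7{120}+\frac{25}{24}\sigma+\frac{\sigma^2}{10}\Big)>0.
\]

(b) Let $\sigma>1$ and $\rho\leq K$. All three terms of (\ref{T}) are nonnegative, and the
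first and third cannot vanish together.

(c) Let $\sigma>1$ and $\rho>K$. Now $\rho\Delta^2>K\Delta^2=8+2\sigma^2-\sigma^4\geq8$, so
(\ref{Z}) gives
\[
 p(Z-5)=(\sigma-1)(4+14\sigma-7\sigma^2-2\sigma^3)-\frac{\rho\Delta^2}{\sigma}
 <9(\sqrt2-1)-\frac8{\sqrt2}<0.
\]
Thus $Z<5$. The square bracket in (\ref{T}) is positive for $\rho\leq2$. For
$2<\rho<2\sqrt2$ it exceeds $5-\frac32\rho>0$. Moreover, $\rho-K<\rho(1-1/\sigma)$. Hence
\[
 \mathcal T>\rho\Big[\frac\Delta3-\Big(1-\frac1\sigma\Big)(5-2\sigma)\Big]
 >\rho\Big[\frac23-7+\frac9{\sqrt2}\Big]>0,
\]
where we used that $(1-1/\sigma)(5-2\sigma)$ increases on $[1,\sqrt2]$.

So $m$ increases strictly with $\sigma$ at every fixed $b>0$. The value $\sigma=1$ lies in the
interval precisely when $b\leq1$. There $\eps=(1-b)/2$, and $m$ takes the
Reissner-Nordstr\"om (RN) value
\begin{equation}
 m_{\rm RN}(b)=(4-2b)\sqrt{\frac{1+b}{54}},\label{mRN}
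\end{equation}
which is the same for both cones. The RN black holes have $\frac12\leq b\leq1$. For smaller
$b$, Eq.~(\ref{mRN}) serves only as a reference curve. Since $\kappa$ has the sign of
$1-\sigma$, we reach the main result.

\medskip\noindent\textbf{Result 4.} \emph{For light, at given $M$ and $D_{\rm OL}$, the pair
$(\theta_\infty,r_m)$ determines $|Q|$ uniquely among all black holes of the family. If
$Q\neq0$, it also determines $\kappa$. The parameters follow from the unique root $\sigma$
of (\ref{m})--(\ref{epsb}), inserted in (\ref{back}). Put $b=(r_m\ln10/5\pi)^2$. If $b>1$,
then $\kappa<0$. If $b\leq1$ and $Q\neq0$, then}
\begin{equation}
 \operatorname{sign}\kappa=\operatorname{sign}\bigg[\theta_\infty
 -\frac{\sqrt{54}\,M}{(2-b)\sqrt{1+b}\;D_{\rm OL}}\bigg].\label{sign}
\end{equation}

We now turn to metric geodesics, $j=1$, and begin with $\kappa\geq0$. Then
$\sqrt{2/5}<\sigma\leq1$ and $0\leq\eps<h/(1+h)$. From $h=6\sigma/\Delta-1/\sigma$ we get
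$\dot h\geq5/3$. Together with (\ref{gam}), this gives
\begin{gather*}
 0<h\leq\frac{5\sigma-2}{3},\qquad \ell\equiv\frac{\dot h}{1+h}\geq\frac56,\\
 \frac{11\sigma-3}{2}\leq\eta\leq4,\qquad
 \dot\eta=2\sigma(1+\gamma)+\Delta\dot\gamma\geq\frac{7\sigma^2+15\sigma+4}{5}.
\end{gather*}
The lower bound on $\eta$ uses
$\sigma^2+\frac12\Delta(1+\sigma)=\frac12[11\sigma-3+(\sigma-1)^2(\sigma+5)]$. At fixed $b$ we
have $\dot\eps=(1-\eps)\ell$, and (\ref{m}) gives
\begin{equation}
 \mathcal S\equiv(2+\eps\eta)\frac{\dot m}{m}
 =\eps\dot\eta+\ell\Big[\eta\Big(1-\frac32\eps\Big)-1\Big]-h\Big(1+\frac{\eps\eta}{2}\Big).
\end{equation}
This is linear in $\eps$. At $\eps=0$ it is at least $(35\sigma-17)/12>0$. At $\eps=h/(1+h)$,
\begin{align*}
 (1+h)\mathcal S&=h\Big[\dot\eta-1-h-\frac{h\eta}{2}\Big]
   +\frac\ell2\big[\eta(2-h)-2(1+h)\big]\\
 &\geq\frac h5(7\sigma^2-10\sigma+9)+\frac{\ell}{12}(1-\sigma)(55\sigma-28)>0.
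\end{align*}
Hence $m$ increases strictly on the interval $\{\sigma\leq1,\ h\geq b\}$, and the inversion is
unique within $\kappa\geq0$. This monotonicity and Result 2 also show that every black hole
with $\kappa\geq0$ satisfies
\begin{equation}
 b\leq1,\qquad \frac2{\sqrt{27}}\leq m\leq m_{\rm RN}(b).\label{window}
\end{equation}

Negative coupling changes the conclusion. Fix $\frac12\leq b\leq1$, and follow the curve
(\ref{epsb}) from $\sigma=\sqrt3$ up to the root $\sigma_b>\sqrt3$ of $h=b$. This root exists
and is unique, because $h(\sqrt3)>1$ and $h$ decreases to zero after its maximum. Before the
endpoint we have $0<\eps<1$.

We first verify that these points are black holes. Concavity of the square root gives
\[
 J-1\leq\frac{\sqrt{\sigma^2-4/5}-\sigma+2/3}{\sigma-1}
 \leq\frac{10\sigma-6}{15\sigma(\sigma-1)},
\]
and $b\geq\frac12$ gives $\eps/(1-\eps)\leq(2h-1)/3$. By (\ref{P0}), a sufficient condition
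for $P(0)<0$ is therefore $(10\sigma-6)\Delta(2h-1)<90\sigma(\sigma-1)$. It reduces to
\[
 5\sigma^4-8\sigma^3-5\sigma^2+14\sigma-12>0.
\]
The polynomial equals $18-10\sqrt3>0$ at $\sigma=\sqrt3$. Its derivative is positive for
$\sigma\geq\sqrt3$, since $20\sigma^3-24\sigma^2>10\sigma$ there. So the condition holds along
the curve.

It remains to evaluate $m$ at the two ends. At $\sigma=\sqrt3$ we have
$h=13/(5\sqrt3)\in(1.5,\,1.502)$, so $\eps>(3-2b)/5$. Jensen's inequality gives
$\gamma\geq(1+\sqrt3)/(1+\sqrt{7/5})>5/4$, so $\eta>37/4$. Thus
\[
 \frac{m}{\sqrt{1+b}}=(2+\eps\eta)\sqrt{\frac{\sqrt3}{125(1+h)}}
 >0.074\,(7.55-3.7b)>0.137\,(4-2b)>\frac{m_{\rm RN}(b)}{\sqrt{1+b}}.
\]
At $\sigma_b>1$ we have $\eps=0$ and
$m=2\sqrt{\sigma_b}\,(\sigma_b^2+2)^{-3/2}<2/\sqrt{27}$. By continuity, every value of $m$ in
the range (\ref{window}) is attained at an interior point of the curve.

\medskip\noindent\textbf{Result 5.} \emph{For metric geodesics, at given $M$ and
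$D_{\rm OL}$, the pair $(\theta_\infty,r_m)$ determines $|Q|$, and also $\kappa$ if $Q\neq0$,
uniquely among black holes with $\kappa\geq0$. However, for each such black hole with
$a_1\leq\sqrt2$ there is a charged black hole with $\kappa<0$ and exactly the same $M$,
$\theta_\infty$ and $r_m$.}
\medskip

The second statement covers the Schwarzschild black hole, all RN black holes, and every
entry of the table in Ref.~\cite{WYL}. The contour method of that paper is therefore valid
on the whole range $\kappa\geq0$, but for metric geodesics the sign of $\kappa$ has to be
assumed. By Result 4, no such assumption is needed for light.

\section{Conclusions}
\label{sec:con}

We have studied the strong lensing of the asymptotically flat charged EiBI black hole
analytically, for light and for null geodesics of the spacetime metric. The two differ
because a light wave perturbs the metric in which Maxwell's equations are written. For
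light, the leading $\kappa$ corrections are twice those obtained from metric geodesics.

In both cases there is exactly one photon sphere, and each relativistic image moves inward
as $\kappa$ increases. The trends of the horizon, the photon sphere, $\theta_\infty$ and $r_m$
seen numerically in Ref.~\cite{WYL} hold for all black holes with $\kappa\geq0$. Negative
coupling can raise $r_m$ above the Schwarzschild value, but only up to the sharp limits of
Result 3.

For light, $\theta_\infty$ and $r_m$ identify the black hole uniquely, and Eq.~(\ref{sign})
gives the sign of the coupling directly. For metric geodesics, a charged black hole with
negative coupling can reproduce both observables of any static spherical black hole of
Einstein-Maxwell theory.

These statements concern exact data. Equation (\ref{small}) shows that the sensitivity to
$\kappa$ is lost as $Q\to0$. We have not proved monotonicity of $a_2$ or of the angular
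separation of the first image, nor of $a_1$ for $\kappa<0$. Rotation and a nonzero
cosmological constant also remain to be included.

\end{document}
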